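\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,dsfont,hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\1{\mathds{1}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\mes{\operatorname{mes}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\theenumi{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Riesz bases of exponentials near the critical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 94A12}
\keywords{Riesz bases, Multiband signals, Fourier quasicrystals}

\begin{abstract}
Let $S \subset \R$ be any finite union of intervals of total length $1$, and let
$m$ be the maximal multiplicity of its projection to $\R/\Z$. We show that for
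every small $\eps$, an $\eps$-perturbation of the integers generates a Riesz
basis of exponentials in $L^2(S)$ whose lower bound has the optimal order
$\eps^{m-1}$. The basis is equivalent to the trigonometric system in $L^p$ for
all $1 \leq p \leq \infty$, and its frequencies may be taken to be the zeros of a
trigonometric polynomial.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Let $S \subset \R$ be a finite union of bounded intervals, which we take to be
of the form $[a,b)$. The Paley--Wiener space $PW_S$ consists of the functions
\[
\ft{F}(t) = \int_S F(x) \, e^{2 \pi i t x} \, dx, \quad F \in L^2(S),
\]
and $PW^p_S$ will denote the closure of $PW_S \cap L^p(\R)$ in $L^p(\R)$.
Write $e_\lambda(x) = e^{2\pi i \lambda x}$. The system
$E(\Lambda) = \{e_\lambda : \lambda \in \Lambda\}$ is a Riesz basis in $L^2(S)$
exactly when restriction to $\Lambda$ is an isomorphism of $PW_S$ onto
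$\ell^2(\Lambda)$.

The existence of such a set $\Lambda \subset \R$ was obtained in several stages:
\begin{enumerate}
\item for intervals of commensurable lengths \cite{bk, ls}, and for two
intervals \cite{seip};
\item for intervals with lengths in a group $\Z\alpha + \Z\beta$, by Lev \cite{lev};
\item for an arbitrary finite union of intervals, by Kozma and Nitzan \cite{kn}.
\end{enumerate}
For infinite unions it may fail \cite{kno, lee}. An account of more recent
constructions is given in \cite{lw}.

Let us rescale so that $\mes S = 1$. The simplest set of the correct density is
then $\Z$, but $E(\Z)$ is a Riesz basis only if $S$ tiles the line by integer
translations. The obstruction is measured by
\[
\phi(x) = \sum_{k \in \Z} \1_S(x+k), \qquad m = \max \phi.
\]
It was discovered by Landau \cite{landau} that small perturbations of $\Z$ can be
\emph{complete} on disconnected sets on which $\Z$ is not; see also Olevskii and
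Ulanovskii \cite{ou-universal}. The sets in \cite{lev, kn}, on the other hand,
give Riesz bases, but those constructions do not make the distance to $\Z$ small.

We prove that an arbitrarily small perturbation of $\Z$ always suffices for a
Riesz basis, and we determine how stable such a basis can be. Below, a
trigonometric polynomial may have arbitrary real frequencies.

\begin{theorem}
\label{thm:main}
Let $S$ be a finite union of intervals, $\mes S = 1$. There exist a real
trigonometric polynomial $y$ and constants $C, \eps_0 > 0$ such that for
$0 < \eps < \eps_0$ the set $\Lambda$ of the points
\[
\lambda_n = n + \eps \, y(n), \quad n \in \Z,
\]
has the following properties.
\begin{enumerate}
\item
\label{item:lp}
$E(\Lambda)$ is a Riesz basis in $L^2(S)$. Moreover, for every
$1 \leq p \leq \infty$ it is complete in $L^p(S)$ (weak-$*$ complete if
$p = \infty$), and all finite sums satisfy
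\[
\frac{\eps^{m-1}}{C} \Big\| \sum a_n e_n \Big\|_{L^p(0,1)}
\leq \Big\| \sum a_n e_{\lambda_n} \Big\|_{L^p(S)}
\leq C \Big\| \sum a_n e_n \Big\|_{L^p(0,1)}.
\]
\item
\label{item:pw}
For every $1 < p < \infty$, restriction to $\Lambda$ is an isomorphism of
$PW^p_S$ onto $\ell^p(\Lambda)$. Its norm is at most $C_p$, and the norm of its
inverse is at most $C_p \, \eps^{1-m}$.
\end{enumerate}
\end{theorem}

No other perturbation of the same size achieves a better order.

\begin{theorem}
\label{thm:sharp}
For $S$ as above there exist a non-zero Schwartz function $f \in PW_S$ and a
constant $C$ such that
\[
\sum_{n \in \Z} |f(\lambda_n)| \leq C \eps^{m-1}
\]
whenever $\lambda_n \in \R$ and $\sup_n |\lambda_n - n| \leq \eps \leq 1$.
Consequently the order $\eps^{m-1}$ in Theorem \ref{thm:main} is optimal for all
the finite values of $p$ considered there.
\end{theorem}

\subsection{}
The proof of Theorem \ref{thm:main} gives somewhat more.

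\begin{theorem}
\label{thm:general}
The polynomial $y$ can be chosen to depend on $\phi$ only. In addition:
\begin{enumerate}
\item
\label{item:measurable}
Part \eqref{item:lp} of Theorem \ref{thm:main} holds for every bounded measurable
set $S$ of measure $1$ whose function $\phi$ is a step function on $[0,1)$.
\item
\label{item:fq}
There is a real trigonometric polynomial $h$ such that for small $\eps$ all the
zeros of $\sin \pi t - \pi \eps h(t)$ in $\C$ are real and simple. They have the
form $\lambda_n = n + \eps y(n) + O(\eps^2)$, and the conclusions of Theorem
\ref{thm:main} hold for them as well.
\end{enumerate}
\end{theorem}

Zero sets of this kind are precisely the Fourier quasicrystals with unit masses
\cite{ks, ou-fq}. Thus every finite union of intervals has a Riesz basis of
exponentials whose frequencies form a Fourier quasicrystal.

The decomposition of a spectrum into fibers over a lattice, and the use of
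Vandermonde matrices on these fibers, go back at least to \cite{bk, ls}. The role
of the level sets of $\phi$ is taken from \cite{kn}. We do not, however, use the
existence theorems above. We first make a generic periodic perturbation of $\Z$,
and then remove the remaining kernel and cokernel by adding one frequency at a
time.


\section{Operators. Moments.}
\label{sec:moments}

\subsection{}
Let $\A$ be the class of operators on vector-valued functions on $\R$ of the form
\begin{equation}
\label{eq:algebra}
(AF)(x) = \sum_{\gamma} N_\gamma(x) F(x - \gamma), \qquad
\sum_\gamma \big( \sup |N_\gamma| + \Var N_\gamma \big) < \infty,
\end{equation}
where $\gamma$ runs through a countable subset of $\R$ and the $N_\gamma$ are
matrix functions. Let $\|A\|$ be the infimum of the last sum over all
representations. This norm is complete and submultiplicative, and all $O$-terms
for operators refer to it.

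The transpose of $A$ has the same form, and both operators have norm at most
$\|A\|$ on every $L^p(\R)$, $1 \leq p \leq \infty$. By the theorem of M.~Riesz and
Stechkin, functions of bounded variation are Fourier multipliers of $L^p(\R)$,
$1 < p < \infty$. Hence for such $p$ we also have
\begin{equation}
\label{eq:stechkin}
\|\ft{AF}\|_p \leq C_p \|A\| \, \|\ft{F}\|_p.
\end{equation}

By a \emph{bundle} we mean a piecewise constant family of subspaces
$X(x) \subset \C^r$ which has finitely many jumps and is zero outside a bounded
interval. Its \emph{sections} are the functions with $F(x) \in X(x)$. Examples
are the functions on $S$, and the functions on $\T = \R/\Z$, which we identify
with $[0,1)$. An operator in $\A$ between two spaces of sections is called
\emph{invertible} if it has a two-sided inverse in $\A$.

\begin{lemma}
\label{lem:schur}
Let $X = X_1 \oplus X_2$ and $Y = Y_1 \oplus Y_2$ be bundles, and let $A, B \in \A$
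map sections of $X$ to sections of $Y$. Suppose that $A$ vanishes on $X_2$ and
maps $X_1$ invertibly onto $Y_1$, and that the block $B_{22} : X_2 \to Y_2$ is
invertible. Then $A + \sigma B + O(\sigma^2)$ is invertible for all small
$\sigma \neq 0$.
\end{lemma}

\begin{proof}
The block $X_1 \to Y_1$ has a uniformly bounded inverse, and the off-diagonal
blocks are $O(\sigma)$. So the Schur complement is
$\sigma B_{22} + O(\sigma^2)$, which is invertible by the Neumann series.
\end{proof}

Let $\W$ be the Banach algebra of sequences
$w(n) = \sum_{\gamma \in \T} c_\gamma e^{2 \pi i \gamma n}$, with norm
$\sum |c_\gamma|$. For a function $G$ on $\T$ put
$w(D) G = \sum c_\gamma G(\cdot - \gamma)$. This operator multiplies $\ft{G}(n)$
by $w(n)$, and $\|w(D)\| \leq C \|w\|_\W$ with an absolute constant $C$.

\subsection{}
Consider the level sets
\[
A_j = \{x \in \T : \phi(x) > j\}, \quad j \geq 0.
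\]
They are decreasing finite unions of arcs, non-empty exactly for $j < m$, and
$\sum \mes A_j = 1$. For a real $y \in \W$ define
\[
L_y G = \sum_{j=0}^{m-1} y^j(D) \, G_j, \qquad G = (G_0, \dots, G_{m-1}),
\]
where $G_j$ is a function on $\T$ vanishing outside $A_j$. The main step is the
following lemma, proved in Section \ref{sec:key}.

\begin{lemma}
\label{lem:key}
There is a real trigonometric polynomial $y$, depending only on the sets $A_j$,
such that $L_y$ is an invertible operator onto the functions on $\T$.
\end{lemma}

To relate $L_y$ to sampling, define the moments of a function $F$ on $S$ by
\[
(M_j F)(x) = \sum_{k \in \Z} (x+k)^j F(x+k), \quad x \in [0,1).
\]
Since $S$ is bounded, $\|M_j\| \leq C^{j+1}$. So for real $\delta \in \W$ the series
\[
T_\delta = \sum_{j \geq 0} \frac{(2 \pi i)^j}{j!} \, \delta^j(D) \, M_j
\]
converges in $\A$. Expanding $e^{2 \pi i \delta(n) x}$ in a power series, we get
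\begin{equation}
\label{eq:sampling}
\ft{T_\delta F}(n) = \ft{F}(n + \delta(n)), \quad n \in \Z.
\end{equation}

\begin{lemma}
\label{lem:limit}
Suppose that $L_y$ is invertible and $\delta = \eps y + O(\eps^2)$ in $\W$. Then
for small $\eps > 0$ the operator $T_\delta$ is invertible, and
\[
\|T_\delta\| \leq C, \qquad \|T_\delta^{-1}\| \leq C \eps^{1-m}.
\]
\end{lemma}

\begin{proof}
The bound for $T_\delta$ is clear. Put $VF = (\1_{A_j} M_j F)_{j < m}$. Over a point
$x$ this is the square Vandermonde matrix whose nodes are the $\phi(x)$ points of
$S \cap (x + \Z)$. Its entries are piecewise polynomial in $x$, and its
determinant is piecewise constant and non-zero. Hence $V$ is invertible.

Let $\Delta$ multiply the $j$-th component by $(2 \pi i \eps)^j / j!$, and write
$F = V^{-1} \Delta^{-1} G$. With the convention $G_j = 0$ for $j \geq m$, we have
\[
\frac{(2 \pi i \eps)^j}{j!} M_j F = G_j + R_j G, \qquad
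R_j = \frac{(2 \pi i \eps)^j}{j!} \, \1_{\T \setminus A_j} M_j V^{-1} \Delta^{-1}.
\]
The operator $M_j V^{-1}$ acts pointwise, and $G_l$ vanishes outside $A_j$ when
$l \geq j$. So $R_j$ involves only the components with $l < j$, which gives
$\|R_j\| \leq \eps \, C^{j+1} / j!$. As $\delta / \eps = y + O(\eps)$, summation
over $j$ yields
\[
T_\delta V^{-1} \Delta^{-1} = L_y + O(\eps).
\]
The right-hand side has a uniformly bounded inverse, and
$\|\Delta^{-1}\| \leq C \eps^{1-m}$.
\end{proof}


\section{Proof of Lemma \ref{lem:key}}
\label{sec:key}

If $m = 1$ then $A_0 = \T$, and we take $y = 0$. From now on $m \geq 2$, so that
each $A_j$, $j<m$, is a non-empty proper subset of $\T$.

\subsection{}
We begin by choosing a period $q$. Let $\nu$ be the sum over $j$ of the number of
endpoints of $A_j$, and put $\kappa = 1/(4\nu) \leq 1/16$. By Dirichlet's theorem
there are arbitrarily large integers $q$ such that all these endpoints lie at
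distance less than $\kappa / q$ from $q^{-1}\Z$. Set $\Z_q = \Z / q\Z$ and
\[
J_j(x) = \{k \in \Z_q : x + k/q \in A_j\}, \qquad
d(x) = \sum_{j<m} \# J_j(x) - q.
\]
Since $\# J_1(x) \geq q \mes A_1 - \nu$, we may fix $q$ so that
$\# J_1(x) \geq \nu$ for all $x$.

Let $I = [-\frac1{2q}, \frac1{2q})$ and $I_0 = [-\frac{\kappa}{q}, \frac{\kappa}{q})$.
The function $d$ has period $1/q$ and integral zero over $I$. It equals an integer
$d_0$ on $I \setminus I_0$, and $|d - d_0| \leq \nu$ everywhere. Hence
$|d_0| \leq 2 \kappa \nu < 1$, and we conclude that
\begin{equation}
\label{eq:defect}
d = 0 \ \text{on } I \setminus I_0, \qquad \int_I d = 0, \qquad
|d| \leq \nu \leq \# J_1 \leq \# J_0.
\end{equation}

We identify $q$-periodic sequences with vectors in $\C^q$. Products of vectors are
taken coordinatewise, and $u \cdot a = \sum u_n a_n$, without conjugation. Let
$\chi_k = (e^{2 \pi i k n / q})_{n \in \Z_q}$, and for a function $G$ on $\T$ put
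\[
G^\sharp(x) = \sum_{k \in \Z_q} G(x + k/q) \, \chi_k, \quad x \in \R.
\]
The map $G \mapsto G^\sharp|_I$ is invertible onto the $\C^q$-valued functions on
$I$. If $w \in \C^q$ and $v(n) = w_n e^{2 \pi i \gamma n}$, then
\begin{equation}
\label{eq:shift}
(v(D) G)^\sharp(x) = w \, G^\sharp(x - \gamma).
\end{equation}
In these coordinates the domain of $L_y$ consists of the sections of the bundle
\[
X(x) = \bigoplus_{j<m} \operatorname{span}\{\chi_k : k \in J_j(x)\}, \quad x \in I,
\qquad \dim X(x) = q + d(x).
\]

\subsection{}
Fix vectors $z \in \R^q$ and $w_1, w_2, \ldots \in \C^q$ such that all the real
numbers $z_n$, $\operatorname{Re} w_{r,n}$, $\operatorname{Im} w_{r,n}$ are
algebraically independent. For $a = (a_0, \dots, a_{m-1}) \in X(x)$ write
\[
La = \sum_{j} z^j a_j, \qquad L'a = \sum_{j \geq 1} j z^{j-1} a_j.
\]
By \eqref{eq:shift} the operator $L_z$ acts on each fiber as $L$. For any real
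$v \in \W$ we have
\begin{equation}
\label{eq:expansion}
L_{z + \sigma v} = L_z + \sigma \, v(D) \, L'_z + O(\sigma^2),
\end{equation}
where $L'_z$ acts on each fiber as $L'$.

\begin{lemma}
\label{lem:base}
For every $x \in I$ the map $L : X(x) \to \C^q$ has rank $\min(q, q + d(x))$, and
$L'$ is injective on its kernel.
\end{lemma}

\begin{proof}
Let $d_+ = \max(d(x), 0)$. By \eqref{eq:defect} there are blocks $R_j$ of
consecutive integers in $\{1, \dots, q\}$, with $\# R_j = \# J_j(x)$, which are
disjoint except that $Z = R_0 \cap R_1$ has $d_+$ elements. Consider the
functionals
\[
(La)_n \quad \big(n \in \textstyle\bigcup R_j\big), \qquad (L'a)_n \quad (n \in Z).
\]
Their number is $\dim X(x)$, and it suffices to prove that they are independent.

Their determinant, in the basis formed by the $\chi_k$, is a polynomial in $z$
with algebraic coefficients. We show that this polynomial is not zero. Substitute
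$z_n = 0$ for $n \in Z$. The two functionals belonging to such an $n$ become
$(a_0)_n$ and $(a_1)_n$. Now take the Laplace expansion along the $m$ groups of
columns. A row $n \notin Z$ assigned to the $j$-th group contributes the factor
$z_n^j$, so different assignments give different monomials. The assignment given
by the blocks $R_j$ has the coefficient
\[
\pm \prod_j \det \big( e^{2 \pi i k n / q} \big)_{n \in R_j, \ k \in J_j(x)}.
\]
Up to non-zero factors these are Vandermonde determinants with distinct nodes. So
the polynomial is not zero, and it cannot vanish at a point with algebraically
independent coordinates.
\end{proof}

Define two bundles of subspaces of $\C^q$, equal to zero outside $I$, by
\[
K_0(x) = L' \big( \ker L|_{X(x)} \big), \qquad
H_0(x) = \{u : u \cdot La = 0 \text{ for all } a \in X(x)\}.
\]
By Lemma \ref{lem:base}, their dimensions are the positive and the negative part
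of $d(x)$. In particular both vanish outside $I_0$.

\subsection{}
Let $\F_r \subset \C$ be the field generated over the algebraic numbers
$\overline{\Q}$ by the coordinates of
$z, w_1, \overline{w}_1, \dots, w_r, \overline{w}_r$, and let $\F = \bigcup \F_r$.
These coordinates are algebraically independent over $\overline{\Q}$. Hence there
is an automorphism $\theta$ of $\F$ which fixes $\overline{\Q}$ and replaces the
index $n$ by $n+1$ in each of them. Define a semilinear bijection of $\F^q$ by
\[
(\Theta a)_n = \theta(a_{n-1}).
\]
It fixes $z$, $w_r$ and $\overline{w}_r$, and multiplies each $\chi_k$ by a scalar.
It also satisfies $\Theta(ab) = (\Theta a)(\Theta b)$ and
$\Theta u \cdot \Theta a = \theta(u \cdot a)$.

Call a subspace $K \subset \C^q$ \emph{$r$-symmetric} if it has a basis in
$\F_r^q$ and $\Theta(K \cap \F^q) = K \cap \F^q$. The properties just listed show
that $K_0(x)$ and $H_0(x)$ are $0$-symmetric.

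\begin{lemma}
\label{lem:rank}
Let $K$ and $H$ be $(r-1)$-symmetric, and let $w$ be $w_r$ or $\overline{w}_r$.
Then the bilinear form $u \cdot (wa)$, $a \in K$, $u \in H$, has rank
$\min(\dim K, \dim H)$.
\end{lemma}

\begin{proof}
For $Z \subset \Z_q$ let $\rho_K(Z)$ be the rank of the coordinate functionals
$a \mapsto a_n$, $n \in Z$, on $K$. By symmetry, $\rho_K(Z+1) = \rho_K(Z)$. Choose
a set $B$ of $\dim K$ coordinates which are independent on $K$. All translates of
$B$ are then independent as well. Averaging $\#(Z \cap (B+s))$ over $s \in \Z_q$
gives
\[
\rho_K(Z) \geq \frac{\# Z}{q} \dim K.
\]
The same holds for $H$. So with $k = \min(\dim K, \dim H)$ we have
\[
\rho_K(Z) + \rho_H(\Z_q \setminus Z) \geq k \quad \text{for all } Z \subset \Z_q.
\]
Edmonds' matroid intersection theorem \cite{edmonds} states that the minimum of
the left-hand side equals the largest size of a set of coordinates which is
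independent both on $K$ and on $H$. Let $Z_0$ be such a set of size $k$. If $w$ is
replaced by the indicator of $Z_0$, the form has rank $k$.

Thus, in bases defined over $\F_{r-1}$, some $k \times k$ minor of the form is a
non-zero polynomial in $w$ with coefficients in $\F_{r-1}$. It vanishes neither at
$w_r$ nor at $\overline{w}_r$.
\end{proof}

\subsection{}
A real perturbation with frequency $\gamma$ also contains the frequency $-\gamma$.
The next lemma chooses the frequencies so that these two never interfere.

Call $(P,Q)$ a \emph{balanced pair} if $P$ and $Q$ are right-continuous, compactly
supported step functions with non-negative integer values, $PQ = 0$ and
$\int P = \int Q$. For a non-zero pair, let $[a, a+W)$ be the smallest interval
outside which $P$ and $Q$ vanish. A \emph{move} with parameter
$\gamma \in [W/2, W)$ replaces the pair by
\begin{equation}
\label{eq:move}
\begin{aligned}
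P'(x) &= \big( P(x) - Q(x+\gamma) - Q(x-\gamma) \big)_+,\\
Q'(x) &= \big( Q(x) - P(x+\gamma) - P(x-\gamma) \big)_+.
\end{aligned}
\end{equation}
Since $2\gamma \geq W$, at most one of the points $x \pm \gamma$ lies in
$[a, a+W)$.

\begin{lemma}
\label{lem:moves}
A move preserves the class of balanced pairs, and every balanced pair is reduced
to $(0,0)$ by a suitable finite sequence of moves.
\end{lemma}

\begin{proof}
We may assume that $a = 0$. Consider the half-move
\[
\Phi_\gamma(P,Q) = \big( (P - Q(\cdot + \gamma))_+, \ (Q - P(\cdot - \gamma))_+ \big).
\]
It preserves balanced pairs, and it replaces $\Var P + \Var Q$ by
$\Var(P - Q(\cdot + \gamma))$. So the total variation does not increase. It
decreases strictly if, for some $b$, the function $P$ jumps at $b$ and $Q$ jumps at
$b + \gamma$ in the same direction.

The half-move $\Phi_\gamma$ involves only the values of $P$ on $[0, W-\gamma)$ and
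of $Q$ on $[\gamma, W)$, while for $\Phi_{-\gamma}$ the two intervals are
interchanged. These intervals are disjoint. Hence the move \eqref{eq:move} is the
composition of $\Phi_\gamma$ and $\Phi_{-\gamma}$, in either order.

It remains to find a move which strictly decreases the integer
$\Var P + \Var Q$. By symmetry assume that $P(0) > 0$, so $P$ jumps up at $0$. If
$Q$ jumps up at some $c \geq W/2$, take $\gamma = c$. Suppose from now on that it
does not.

Assume first that $Q > 0$ just to the left of $W$. Then $Q > 0$ on $[W/2, W)$, so
$P$ vanishes there and has a downward jump at some $b \in (0, W/2]$. As $Q$ jumps
down at $W$, we take $\gamma = W - b$.

Otherwise $P$ jumps down at $W$. If $Q$ jumps down at some $c \leq W/2$, take
$\gamma = W - c$ and apply $\Phi_{-\gamma}$ first.

In the remaining case $Q$ has only upward jumps to the left of $W/2$, only
downward jumps to the right of it, and no jump at $W/2$. So $Q$ is a positive
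constant near $W/2$. Take $\gamma = W/2$. The half-move $\Phi_\gamma$ lowers $Q$
just to the right of $W/2$, and changes neither $Q$ to the left of $W/2$ nor $P$
near $W$. After it, $Q$ jumps down at $W/2$ and $P$ jumps down at $W$. Hence
$\Phi_{-\gamma}$ strictly decreases the variation.
\end{proof}

\subsection{}
We can now construct $y$. By \eqref{eq:defect}, the pair $(\dim K_0, \dim H_0)$ is
balanced and supported in $I_0$. Let $\gamma_1, \dots, \gamma_s$ be the parameters
of a sequence of moves reducing it to zero, so that $0 < \gamma_r < 2\kappa/q$. Put
\[
v_r(n) = w_{r,n} \, e^{2 \pi i \gamma_r n} + \overline{w}_{r,n} \, e^{-2 \pi i \gamma_r n}.
\]
For $r = 1, \dots, s$ define $K_r(x)$ as the set of $a \in K_{r-1}(x)$ such that
\[
H_{r-1}(x + \gamma_r) \cdot (w_r a) = 0, \qquad
H_{r-1}(x - \gamma_r) \cdot (\overline{w}_r a) = 0,
\]
and $H_r(x)$ as the set of $u \in H_{r-1}(x)$ such that
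\[
u \cdot \big( w_r K_{r-1}(x - \gamma_r) \big) = 0, \qquad
u \cdot \big( \overline{w}_r K_{r-1}(x + \gamma_r) \big) = 0.
\]
By induction these subspaces are $r$-symmetric, and $(\dim K_r, \dim H_r)$ is the
pair obtained after $r$ moves. Indeed, in each of the two definitions at most one
of the two conditions is non-trivial, and then Lemma \ref{lem:rank} gives exactly
\eqref{eq:move}. In particular $K_s = H_s = 0$.

For a real linear combination $v = \sum t_l v_l$, let $B_r(v)$ be the operator
taking a section $g$ of $K_r$ to the section of the dual bundle $H_r^*$ given by
\[
H_r(x) \ni u \ \longmapsto \ \sum_l t_l \ u \cdot
\big( w_l \, g(x - \gamma_l) + \overline{w}_l \, g(x + \gamma_l) \big).
\]
We claim that for each $r = s, s-1, \dots, 0$ there is a $v$ for which $B_r(v)$ is
invertible. For $r = s$ both bundles are zero, and there is nothing to prove.

Suppose that $r \geq 1$ and $B_r(v)$ is invertible. By the choice of $\gamma_r$,
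the operator $B_{r-1}(v_r)$ connects each non-zero fiber with at most one fiber on
the other side. It is therefore a direct sum of finitely many constant matrices,
each composed with the translation of an interval. Its kernel consists of the
sections of $K_r$, and its range consists of the sections which annihilate $H_r$.
After choosing piecewise constant complements, we are in the situation of Lemma
\ref{lem:schur} with
\[
A = B_{r-1}(v_r), \qquad B = B_{r-1}(v), \qquad B_{22} = B_r(v).
\]
Hence $B_{r-1}(v_r + \sigma v)$ is invertible for small real $\sigma \neq 0$, and
the claim follows.

Finally, take $v$ with $B_0(v)$ invertible and apply Lemma \ref{lem:schur} to
\eqref{eq:expansion}. The operator $L_z$ acts fiberwise. Its cokernel is $H_0^*$,
and $L'_z$ identifies its kernel with $K_0$, by Lemma \ref{lem:base}. For
$x \in I_0$ all the points $x \pm \gamma_l$ lie in $I$, because $3\kappa < 1/2$. So
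by \eqref{eq:shift}, the block of $v(D) L'_z$ from the kernel to the cokernel is
$B_0(v)$ composed with this identification. Thus $L_y$ is invertible for
$y = z + \sigma v$ with $\sigma \neq 0$ small and real. This proves Lemma
\ref{lem:key}. \qed


\section{Proof of the theorems}

\subsection{}
We first prove Theorem \ref{thm:main}. Take $y$ from Lemma \ref{lem:key}, and let
$\lambda_n = n + \delta(n)$, where $\delta \in \W$ is real and
$\delta = \eps y + O(\eps^2)$. The case $\delta = \eps y$ is the one in the theorem.
By Lemma \ref{lem:limit}, $T_\delta$ is invertible.

Let $U$ be the transpose of $T_\delta$. By \eqref{eq:sampling}, $U e_n = e_{\lambda_n}$
on $S$. For every $1 \leq p \leq \infty$, the operator $U$ is an isomorphism of
$L^p(\T)$ onto $L^p(S)$, with norm at most $C$ and with inverse of norm at most
$C \eps^{1-m}$. It is weak-$*$ continuous when $p = \infty$. This gives part
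\eqref{item:lp}.

By \eqref{eq:stechkin}, for $1 < p < \infty$ the map $\ft{F} \mapsto \ft{T_\delta F}$
extends to an isomorphism of $PW^p_S$ onto $PW^p_{[0,1)}$, with the same bounds up
to a factor depending on $p$. By the Plancherel--P\'olya theorem, restriction to
$\Z$ is an isomorphism of $PW^p_{[0,1)}$ onto $\ell^p(\Z)$. According to
\eqref{eq:sampling}, the composition of the two maps is restriction to $\Lambda$.
This gives part \eqref{item:pw}.

\subsection{}
Next we prove Theorem \ref{thm:sharp}. Choose an interval $J \subset [0,1)$ and
distinct integers $k_1, \dots, k_m$ with $J + k_l \subset S$. There is a non-zero
sum $a(t) = \sum c_l e^{2 \pi i k_l t}$ which vanishes to order at least $m-1$ at
the origin, and hence at every integer. Let $\psi \neq 0$ be smooth and supported
in $J$, and put $F = \sum c_l \psi(\cdot - k_l)$. Then
$f = \ft{F} = a \ft{\psi}$ satisfies
\[
\sum_n |f(\lambda_n)| \leq C \eps^{m-1} \sum_n |\ft{\psi}(\lambda_n)| \leq C' \eps^{m-1}.
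\]
This shows the optimality in part \eqref{item:pw} of Theorem \ref{thm:main}.

As for part \eqref{item:lp}, suppose that $E(\Lambda)$ is complete in $L^p(S)$,
$p < \infty$, and satisfies the lower estimate with a constant $b$ in place of
$\eps^{m-1}/C$. For a finite sum $g = \sum a_n e_{\lambda_n}$ we have
\[
\Big| \int_S F g \Big| = \Big| \sum a_n f(\lambda_n) \Big|
\leq C' \eps^{m-1} \Big\| \sum a_n e_n \Big\|_{L^1(0,1)}
\leq \frac{C' \eps^{m-1}}{b} \, \|g\|_{L^p(S)}.
\]
Letting $g$ tend to $\overline{F}$ we obtain $b \leq C'' \eps^{m-1}$.

\subsection{}
It remains to prove Theorem \ref{thm:general}. The polynomial $y$ was constructed
from the sets $A_j$, that is, from $\phi$.

For part \eqref{item:measurable}, omit the variation from the norm in
\eqref{eq:algebra} and allow measurable bundles. Lemma \ref{lem:key} still
applies, since the $A_j$ are finite unions of arcs. The set
$\{k \in \Z : x + k \in S\}$ takes finitely many values for $x \in [0,1)$, so $V$
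and $V^{-1}$ have bounded coefficients. The proofs of Lemma \ref{lem:limit} and of
Theorem \ref{thm:main}\eqref{item:lp} then go through unchanged.

For part \eqref{item:fq}, reduce the frequencies of $(-1)^n y(n)$ modulo $1$. This
gives a real trigonometric polynomial $h$, with spectrum in $[-\frac12, \frac12]$,
such that $h(n) = (-1)^n y(n)$. We have $|h(t)| \leq C e^{\pi |\operatorname{Im} t|}$,
while $|\sin \pi t| \geq c \, e^{\pi |\operatorname{Im} t|}$ outside the discs
$|t - n| < 1/4$. By Rouch\'e's theorem, for small $\eps$ the function
$\sin \pi t - \pi \eps h(t)$ has one simple zero in each disc and no other zeros.
These zeros are real by symmetry.

The sequences $h_j(n) = (-1)^n h^{(j)}(n)$ satisfy $h_0 = y$ and
$\|h_j\|_\W \leq C \pi^j$. Consider the equation
\[
\delta = \frac1{\pi} \arcsin \Big( \pi \eps \sum_{j \geq 0} \frac{h_j \, \delta^j}{j!} \Big).
\]
For small $\eps$ its right-hand side is a contraction of the ball of radius $1/5$
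in the real part of $\W$. The fixed point satisfies $\delta = \eps y + O(\eps^2)$ in
$\W$, and $n + \delta(n)$ is the zero in the $n$-th disc. The proof of Theorem
\ref{thm:main} was given for every such $\delta$, so Theorem \ref{thm:general}
follows.


\section{Remarks}

By Theorem \ref{thm:main}, $E(\Lambda)$ is a Schauder basis in $L^p(S)$ for
$1 < p < \infty$, in its natural order. The expansions also converge almost
everywhere. Indeed, their partial sums are the images under $U$ of partial sums of
Fourier series. Since $U$ has the form \eqref{eq:algebra}, the Carleson--Hunt
maximal inequality carries over.

Our constants depend on $S$, and $y$ depends on the positions of the intervals
modulo $1$. In the special case treated in \cite{lev}, the set $\Lambda$ depends
only on $\alpha$, $\beta$ and $\mes S$. We have not been able to decide whether,
for arbitrary prescribed lengths, one set $\Lambda$ can serve all the positions of
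the intervals. Nor do we know whether the Riesz bases are dense among all almost
periodic perturbations of $\Z$.


\end{document}
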